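\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete identification of fake Lax pairs]{Complete identification of fake Lax pairs of lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
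We give a finite test, both necessary and sufficient, for a rational Lax pair of a birational system of partial difference equations to be fake. We then show that a pair which passes the test proves integrability in the sense of degree growth. It supplies nonconstant functions of the solution whose degrees grow at most quadratically, and for a multi-affine quad equation it forces the algebraic entropy to vanish. Thus a quad equation of positive entropy has only fake Lax pairs, whatever their size and stencil.
\end{abstract}
\maketitle

\section{Introduction}

A Lax pair is usually accepted as evidence of integrability, yet some Lax pairs can be attached to equations that are not integrable \cite{CN}.

Butler and Hay \cite{BH} proposed two ways to expose such pairs. One looks for a gauge transformation that removes the dependent variables, and the other looks for excess freedom in the compatibility condition. As they point out, both conditions are only sufficient for a pair to be fake. Nothing is concluded about a pair that survives the two tests. In particular, the property for which real Lax pairs are valued, that they prove integrability, is assumed rather than derived.

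In this article we close this gap for autonomous birational systems on the square lattice, with Lax matrices that are rational in the dependent variables and the spectral parameter. We attach to each Lax pair an integer $\delta$, its rank. The pair is fake exactly when $\delta=0$, and finitely many steps of linear algebra decide whether this holds (Theorem \ref{thm:test}). A pair of rank $\delta$ yields $\delta$ independent fields of at most quadratic degree growth (Theorem \ref{thm:growth}). Our main result is that a multi-affine quad equation with a Lax pair that is not fake has zero algebraic entropy (Theorem \ref{thm:quad}). We assume nothing about the size, stencil, poles or irreducibility of the Lax matrices.

The closest earlier tests use the characteristic element of Marvan \cite{Ma} and the cyclic bases of Sakovich \cite{Sa1,Sa2}, for differential equations. Igonin \cite{Ig1,Ig2} gave the semi-discrete version of the characteristic element. He showed that it vanishes exactly when a local gauge transformation removes the dependent variables, and obtained sufficient conditions for a parameter to be non-removable. Our test is built from the same matrix. These criteria say nothing about degree growth. Fake and weak lattice Lax pairs have been compared with algebraic entropy \cite{TGR,Vi} in examples \cite{HV,GSL}. Polynomial growth has been derived for particular lattice equations subject to a conjecture \cite{RT}, and proved for particular reductions; see \cite{DSW} and its references. For many finite-dimensional isomonodromy maps, subexponential growth is proved in \cite{Ra}. We know of no earlier theorem that deduces the vanishing of the entropy of a lattice equation from an arbitrary non-fake Lax pair.

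Section \ref{sec:method} describes the test and states the results. They are proved in sections \ref{sec:removal} and \ref{sec:entropy}. Section \ref{sec:examples} contains examples, and section \ref{sec:conclusion} lists what remains open.

\section{A complete method to identify fake Lax pairs}\label{sec:method}

\subsection{Lattice systems and their Lax pairs}

Let $K$ be the field of rational functions over $\C$ of the initial values $x_j^a$, where $j\in\Z$ and $1\le a\le r$. Let $S$ be the shift $x_j^a\mapsto x_{j+1}^a$. A \emph{lattice system with $r$ components} is a $\C$-automorphism $T$ of $K$, the time step, that commutes with $S$. For $g=(n,t)\in\Z^2$ we write $f_g=g(f)=S^nT^tf$ and $|g|=|n|+|t|$, and we put $e_1=(1,0)$, $e_2=(0,1)$. There is a constant $c$, and for each $f\in K$ a constant $c_f$, such that
\begin{equation}\label{local}
f_{(n,t)}\ \text{ involves only the $x_j^a$ with }\ |j-n|\le c|t|+c_f .
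\end{equation}
Let $\deg f$ be the larger of the total degrees of the numerator and denominator of $f$. The system has \emph{zero algebraic entropy} if $\deg T^tx_0^a=e^{o(|t|)}$ as $t\to\pm\infty$, for all $a$.

The basic example is a \emph{quad equation}
\begin{equation}\label{quad}
Q(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0,
\end{equation}
where $Q$ is an irreducible complex polynomial of degree one in each argument. It can be solved rationally for any vertex. Let $\sigma$ and $\tau$ be the shifts in $n$ and $m$. With the staircase data $x_j=(u_{j,-j},u_{j+1,-j})$, equation \eqref{quad} is a lattice system with $r=2$, $S=\sigma\tau^{-1}$ and $T=\sigma$. The entropy is then that of \cite{Vi}.

A \emph{Lax pair} is a linear problem $S\phi=L\phi$, $T\phi=M\phi$, where
\[
L,M\in\GL_N(K(\la)),\qquad T(L)M=S(M)L,
\]
and the shifts fix the spectral parameter $\la$. Its transfer matrices are defined by $\Phi_0=1$, $\Phi_{g+e_1}=L_g\Phi_g$ and $\Phi_{g+e_2}=M_g\Phi_g$. A single integer subscript $n$ stands for $(n,0)$.

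\begin{definition}\label{def:fake}
A Lax pair is {\bf fake} if there are matrices $G_g\in\GL_N(\overline K(\la))$, $g\in\Z^2$, whose degrees in $\la$ are bounded independently of $g$, such that all the matrices
\[
G_{g+e_1}^{-1}L_gG_g,\qquad G_{g+e_2}^{-1}M_gG_g
\]
lie in $\GL_N(\C(\la))$. Otherwise it is {\bf real}.
\end{definition}

Here $\overline K$ is the algebraic closure. This is a precise form of the g-fake property of \cite{BH}. As there, the transformed pair may depend on the lattice site but not on the solution. The gauge may be local, $G_g=g(G)$ with $G\in \GL_N(K(\la))$, or nonlocal, as in Example 3 of \cite{BH}. Some restriction on nonlocal gauges is unavoidable, because $G_g=\Phi_g$ trivialises every pair. Ours is the bound on the degree in $\la$.

\subsection{The rank test}

Let $\pa$ be a finite $K$-linear combination of the derivations $\pa_j^a=\pa/\pa x_j^a$. Its characteristic matrix is
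\begin{equation}\label{xi}
\xi(\pa)=\sum_{n\in\Z}\Phi_{n+1}^{-1}(\pa L_n)\Phi_n
=\Phi_b^{-1}\,\pa\big(\Phi_b\Phi_{-b}^{-1}\big)\,\Phi_{-b}\qquad (b\gg0).
\end{equation}
The sum is finite, and
\begin{equation}\label{theta}
\xi(\pa_{j+1}^a)=\theta\,\xi(\pa_j^a),\qquad\text{where}\quad \theta X=L^{-1}S(X)L .
\end{equation}
Define
\[
\rho_n=\dim_K\ \operatorname{span}_K\{\xi(\pa_j^a):\ 0\le j<n,\ 1\le a\le r\}.
\]
The span is taken over $K$, so only relations whose coefficients are free of $\la$ count. By \eqref{xi}, $\rho_n$ is the Jacobian rank of the coefficients of a long transfer matrix with respect to $x_0,\dots,x_{n-1}$. A local gauge transformation conjugates all the $\xi(\pa)$ by one matrix and does not change $\rho_n$.

\begin{theorem}\label{thm:test}
For every Lax pair there is an integer $\delta$ with $0\le\delta\le r$, its {\bf rank}, such that $\rho_n=\delta n+O(1)$. The following are equivalent.
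\begin{enumerate}
\item The pair is fake.
\item $\delta=0$.
\item $\rho_{n_0+1}\le n_0$, where $n_0$ is the integer computed from $L$ in \eqref{n0}.
\end{enumerate}
\end{theorem}

The number $r-\delta$ counts the arbitrary functions in the initial data that the transfer matrix does not see. It is a gauge-invariant counterpart of the excess freedom of \cite{BH}.

\subsection{What a real Lax pair proves}

\begin{theorem}\label{thm:growth}
Suppose that a lattice system with $r$ components has a Lax pair of rank $\delta$.
\begin{enumerate}
\item There are $f^1,\dots,f^\delta\in K$ such that all the $S^nf^i$ are algebraically independent and $\deg T^tf^i=O(t^2)$ as $t\to\pm\infty$.
\item If $\delta=r$, the system has zero algebraic entropy.
\end{enumerate}
\end{theorem}

For quad equations no condition on the rank is needed beyond $\delta>0$.

\begin{theorem}\label{thm:quad}
A quad equation \eqref{quad} that has a real Lax pair has zero algebraic entropy. Equivalently, every Lax pair of a quad equation of positive entropy is fake.
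\end{theorem}

\begin{remark}
Two common variants reduce to our setting. If the compatibility condition holds only up to a scalar factor, the adjoint representation gives a Lax pair of size $N^2$. If the spectral parameter lies on an algebraic curve, we write the function field of the curve as a vector space over $\C(\la)$ and again obtain a larger Lax pair. The theorems apply to these larger pairs.
\end{remark}

\section{Removal of the dependent variables}\label{sec:removal}

We first choose a local gauge in which the poles of the transfer matrices are known exactly. The transfer matrices can then be recovered from a linear system of small degree. Recovering an eigenfunction from its local behaviour is the idea behind Baker--Akhiezer functions and Schlesinger transformations; see \cite{AB,Ra}.

\subsection{A normal gauge}

A \emph{place} $p$ is either $\infty$ or a monic irreducible polynomial in $K[\la]$, and $\cO_p\subset K(\la)$ is its local ring. The group $\Z^2$ permutes the places. We call $\infty$ and the places $\la-p$ with $p\in\C$ \emph{fixed}, and all others \emph{moving}. No $S^n$ with $n\neq0$ fixes a nonconstant element of $K$. So the stabiliser of a moving place is either trivial or generated by some $\eta=(n,t)$ with $t\ne0$.

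A \emph{bundle} $\La$ is a family of $\cO_p$-lattices $\La_p\subset K(\la)^N$, with $\La_p=\cO_p^N$ for almost all $p$. The semilinear maps $\theta_g\phi=\Phi_g^{-1}g(\phi)$ satisfy $\theta_g\theta_{g'}=\theta_{g+g'}$. They act on bundles, and we write $\La(g)=\theta_g\La$, that is, $\La(g)_{gp}=\theta_g(\La_p)$.

\begin{lemma}\label{lem:normal}
There are a bundle $\La$ and an integer $\nu\ge1$ such that $\La(g)_p$ is independent of $g$, except when $p$ lies in one of finitely many \emph{exceptional} orbits. These have the following properties.
\begin{enumerate}
\item[(a)] Let $p$ be fixed, with local coordinate $z=\la-p$ or $z=1/\la$. Then $K((z))^N=\bigoplus V_\chi$, where the $\chi$ are distinct homomorphisms $\Z^2\to\nu^{-1}\Z$ and each $V_\chi$ is stable under all $\theta_g$. The completion of $\La_p$ is a direct sum of lattices $\La_\chi\subset V_\chi$, and $\theta_g\La_\chi=z^{\chi(g)}\La_\chi$ for $g\in\nu\Z^2$.
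\item[(b)] Let $O$ be an exceptional orbit of moving places. There is $\eta=(n,t)$ with $t\ne0$ such that $\La(g+\eta)_p=\La(g)_p$ for all $g$ and all $p\in O$. Moreover each $\La(g)_p$ equals $\La(je_1)_p$, either for all $j\gg0$ or for all $j\ll0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $p$ singular if $L$ or $M$ is not in $\GL_N(\cO_p)$. On orbits with no singular place we take $\La_p=\cO_p^N$. Finitely many orbits remain.

Let $p$ be fixed. We use the slope decomposition \cite[Section 14.4]{Ke}, which says the following. Let $\vartheta$ be a bijection of a finite-dimensional $K((z))$-space that is semilinear for an automorphism of $K$. Then the space is a direct sum of $\vartheta$-stable subspaces $V_s$, $s\in\mathbb Q$, and $V_s$ contains a lattice that $\vartheta^b$ multiplies by $z^{bs}$ for some $b\ge1$.

The nonzero vectors of $V_s$ are those with $\ord\vartheta^nw=ns+O(1)$ for $n\in\Z$, where $\ord$ is the order in $z$. Hence $\theta_{e_2}^{\pm1}$ preserves the summands for $\theta_{e_1}$. Decomposing each of them under $\theta_{e_2}$ gives stable subspaces $V_\chi$ on which
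\begin{equation}\label{slope}
\ord\theta_gw=\ord w+\chi(g)+O(1),\qquad \ord\Phi_gw=\ord w-\chi(g)+O(1),
\end{equation}
uniformly in $g$ and $w\neq0$. The second estimate follows from the first because $\Phi_gw=g(\theta_{-g}w)$. Let $\nu$ be a common denominator of the $\chi$ at all singular fixed places, and put
\[
\La_\chi=\sum_{g\in\nu\Z^2}z^{-\chi(g)}\theta_g\big(V_\chi\cap K[[z]]^N\big).
\]
By \eqref{slope} this is a lattice, and it satisfies (a). Lattices over $\cO_p$ correspond bijectively to lattices over $K[[z]]$, so this defines $\La_p$.

Now let $p$ be moving, and put $F(g)=\Phi_g^{-1}\cO_p^N$. Then $F(g+e_1)=F(g+e_2)=F(g)$ unless $g^{-1}p$ is singular, which happens on finitely many cosets of the stabiliser of $p$. If the stabiliser is trivial, $F$ is constant outside a finite box, and we let $\tilde F$ be that constant.

If the stabiliser is generated by $\eta$, choose a homomorphism $\omega:\Z^2\to\Z$ with $\omega(\eta)=0$ and $\omega(e_1)>0$. Then $F$ has constant values $F^+$ and $F^-$ on the half-planes $\omega\gg0$ and $\omega\ll0$. Both are $\theta_\eta$-invariant, since $\theta_\eta F(g)=F(g+\eta)$. Put $\tilde F(g)=F^+$ when $\omega(g)\ge0$, and $\tilde F(g)=F^-$ otherwise.

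In both cases $\La_{g^{-1}p}=\theta_{-g}\tilde F(g)$ is well defined, and it is the standard lattice at all but finitely many places of the orbit. We have $\La(g)_{g'p}=\theta_{g'}\tilde F(g-g')$. So the orbit is not exceptional in the first case, and (b) holds in the second.
\end{proof}

By the Birkhoff--Grothendieck theorem, valid over any field \cite{HM}, a local gauge transformation brings $\La$ to the form
\[
\La_p=\cO_p^N\quad(p\ne\infty),\qquad \La_\infty=\operatorname{diag}(\la^{\kappa_1},\dots,\la^{\kappa_N})\,\cO_\infty^N .
\]
This affects neither Definition \ref{def:fake} nor $\rho_n$, and we use this gauge until section \ref{sec:finite}. Now $\La(g)=\Phi_g^{-1}\La$. The endomorphisms of $\La$ are the polynomial matrices $\gamma$ with $\deg_\la\gamma_{il}\le\kappa_i-\kappa_l$. The invertible ones form a connected algebraic group $\cG$ defined over $\C$. We count $\infty$ as exceptional, with the single slope $\chi=0$ if necessary.

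\subsection{Dependence on one initial value}

Let $x=x_j^a$ be one initial value and $k$ the field generated by the others, so that $K=k(x)$. In this subsection, bounds are independent of $x$ and $g$.

\begin{lemma}\label{lem:proj}
At an exceptional fixed place, the projector $\pi_\chi$ onto $V_\chi$ has entries in $k((z))(x)$, of bounded degree in $x$.
\end{lemma}

\begin{proof}
Let $\pa=\pa/\pa x$ act on the coefficients of series, so that its kernel in $K((z))$ is $k((z))$. Choose $b$, independent of $x$, such that $\pa L_n=0$ for $|n-j|\ge b$, and put $n_\pm=j\pm b$.

Let $\pi$ be any of the projectors. It commutes with $\theta_{e_1}$, so $S^n\pi=\Phi_n\pi\Phi_n^{-1}$. Put $X=\Phi_{n_+}^{-1}\,\pa(S^{n_+}\pi)\,\Phi_{n_+}$. Then
\[
\Phi_nX\Phi_n^{-1}=\pa(S^n\pi)\qquad(n\ge n_+).
\]
Each coefficient of $\pi$ involves finitely many initial values, so the right side tends to zero $z$-adically as $n\to+\infty$. The projectors $S^n\pi_\alpha$ have bounded order, so the same is true of $\Phi_n(\pi_\alpha X\pi_\beta)\Phi_n^{-1}$. By \eqref{slope}, this forces $\pi_\alpha X\pi_\beta=0$ unless $\alpha(e_1)<\beta(e_1)$.

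Now put
\[
U_+=V_\chi\oplus\bigoplus_{\alpha(e_1)<\chi(e_1)}V_\alpha,\qquad
U_-=V_\chi\oplus\bigoplus_{\alpha(e_1)>\chi(e_1)}V_\alpha .
\]
The projector $\Pi$ onto $\Phi_{n_+}U_+$ is a sum of projectors $S^{n_+}\pi_\alpha$. We have just shown that $\pa\Pi$ strictly lowers the slope in the direction $e_1$, so it preserves $\Phi_{n_+}U_+$. For $w$ in this space, $\pa w=(\pa\Pi)w+\Pi\,\pa w$ therefore lies in it too. Hence $\pa$ annihilates its reduced echelon basis, and the space is the kernel of a matrix $R_+$ over $k((z))$. Letting $n\to-\infty$ shows in the same way that $\Phi_{n_-}U_-$ is the kernel of a matrix $R_-$ over $k((z))$. Thus
\[
V_\chi=U_+\cap U_-=\ker(R_+\Phi_{n_+})\cap\ker(R_-\Phi_{n_-}).
\]
At most $2b$ factors of $\Phi_{n_\pm}$ involve $x$. By Cramer's rule each $V_\chi$ has a basis over $k((z))(x)$ of bounded degree, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:frame}
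For each $x$ and $g$ there is $\gamma_g\in\cG(K)$ such that the entries of $\Psi_g=\Phi_g^{-1}\gamma_g$ have degree $O(1+|g|)$ in $x$.
\end{lemma}

\begin{proof}
Let $W^s=\{\phi\in K[\la]^N:\deg\phi_i\le\kappa_i+s\}$. For each $s$, choose vectors of $W^s$ that form a basis modulo $W^{s-1}+\la W^{s-1}$. Only the values $s=-\kappa_i$ contribute, and the $N$ chosen vectors, suitably ordered, are the columns of an element of $\cG(K)$. They can be selected from any given bases of the $W^s$. It is therefore enough to find, for these $s$, a basis of $\Phi_g^{-1}W^s$ of degree $O(1+|g|)$ in $x$. This space consists of the $\phi$ that lie in $\la^s\La(g)_\infty$ and in $\La(g)_p$ for all finite $p$.

For each exceptional orbit $O$ of moving places, subtract a multiple of $\eta$ from $g$ to get $g_O=(n,t)$ with $t$ bounded and $n=O(1+|g|)$. Then $\La(g)$ and $\La(g_O)$ agree on $O$. The matrices $\Phi_{g_O}^{\pm1}$ are products of $O(1+|g|)$ Lax matrices and their inverses, of which boundedly many involve $x$. So they have numerators and denominators in $k[x,\la]$ of degree $O(1+|g|)$ in $\la$ and of bounded degree in $x$. At fixed places the poles of $\phi$ have order $O(1+|g|)$. Hence we may write $\phi=y/q$, where $y\in K[\la]^N$ is unknown and has degree $O(1+|g|)$. Here $q\in k[x,\la]$ is a given polynomial with the same degree bounds as above, which vanishes only at exceptional places. The conditions on $y$ are of two kinds.

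\emph{Moving places.} Write $\Phi_{g_O}/q=A/b$, with $A$ and $b$ polynomial and of bounded degree in $x$. Let $b_O$ be the product of the factors of $b$ that belong to $O$. The condition on $O$ is that $Ay=b_Oy_O$ for some polynomial vector $y_O$, necessarily of degree $O(1+|g|)$.

\emph{Fixed places.} Write $g=g_0+g'$ with $g'\in\nu\Z^2$ and $g_0$ bounded. By Lemma \ref{lem:normal}(a), the condition at $p$ is that $\Phi_{g_0}\pi_\chi y/q$ lies in $z^{\chi(g')}$ times the completion of $\La_p$, for every $\chi$. At $\infty$ there is an extra factor $\la^s$. By Lemma \ref{lem:proj}, $\Phi_{g_0}\pi_\chi/q=P/d$, where $d$ and the entries of $P$ lie in $k((z))[x]$ and have bounded degree. The condition says that certain Laurent coefficients of $Py$ vanish.

Together these form a homogeneous linear system for the $O(1+|g|)$ coefficients of $y$ and the $y_O$. Its coefficients are polynomials in $x$ of bounded degree. Cramer's rule gives a basis of solutions of degree $O(1+|g|)$ in $x$.
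\end{proof}

\subsection{Gauge invariants}

Let $B\subset\Z^2$ be a finite rectangle, possibly a segment. Write each Lax matrix on an edge of $B$ as $A/a$, where $a\in K[\la]$ is its monic least common denominator. The coefficients of all these $A$ and $a$ form a $K$-point $\cL_B$ of a finite-dimensional complex vector space on which $\cG^B$ acts by gauge transformations. To define this space, bound $\deg A_{il}$ by $\kappa_i-\kappa_l$ plus a large constant. The action fixes the $a$.

Let $Y_B$ be the smallest $\cG^B$-stable closed complex subvariety containing $\cL_B$. It is irreducible, because $\cG$ is connected. Every nonempty stable open subset of $Y_B$ contains $\cL_B$, so every invariant rational function $F$ on $Y_B$ is regular there. The values $F(\cL_B)$ form a subfield $\cI_B\subset K$. We have $\cI_B\subset\cI_{B'}$ for $B\subset B'$, and $g(\cI_B)=\cI_{B+g}$. So $\cI=\bigcup_B\cI_B$ is a subfield of $K$ that is stable under $\Z^2$.

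By Rosenlicht's theorem \cite{Ro}, $Y_B$ has a dense stable open subset on which finitely many invariants are regular and have the orbits as their fibres. The fibre through $\cL_B$ is defined over $\cI_B$, so it has a point over the algebraic closure $\overline{\cI_B}$. Thus
\begin{equation}\label{descent}
\cL_B\ \text{ is equivalent under $\cG^B(\overline K)$ to a point defined over }\ \overline{\cI_B}.
\end{equation}

\begin{proposition}\label{prop:quadratic}
Every $f\in\cI$ satisfies $\deg T^tf=O(t^2)$.
\end{proposition}

\begin{proof}
Let $f=F(\cL_B)$, so that $f_g=F(\cL_{B+g})$, and fix an initial value $x$. The point $\cL_{B+g}$ is gauge equivalent to the point formed by the matrices $\Psi_{g'+e_i}^{-1}\Psi_{g'}$ on the edges of $B+g$. By Lemma \ref{lem:frame} and Gauss's lemma, the coordinates of that point have degree $O(1+|g|)$ in $x$. The domain of $F$ is stable, and it is covered by finitely many open sets on each of which $F$ is a quotient of fixed polynomials with nonvanishing denominator. So $f_g$ has degree $O(1+|g|)$ in $x$, uniformly in $x$. Take $g=(0,t)$ and sum over the $O(1+|t|)$ initial values allowed by \eqref{local}.
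\end{proof}

Let $\delta$ be the $S$-transcendence degree of $\cI$ over $\C$. This is the largest number of elements of $\cI$ whose $S$-shifts are all algebraically independent. Such degrees are additive in towers, and a basis can be chosen from any set of generators \cite[Chapter 4]{Le}. The $S$-shifts of a nonconstant element of $K$ are algebraically independent, since each involves a new variable. Hence $\delta=0$ exactly when $\cI=\C$.

We show next that this $\delta$ is the rank. Theorem \ref{thm:growth}(1) then follows from Proposition \ref{prop:quadratic}.

\subsection{The rank formula and the gauge criterion}

\begin{lemma}\label{lem:kernel}
If $\xi(\pa)=0$, then $\pa$ annihilates $\cI$.
\end{lemma}

\begin{proof}
Put $\Delta_g=\Phi_g^{-1}\pa(\Phi_g)$. Then $\Delta_{g+e_1}-\Delta_g=\Phi_{g+e_1}^{-1}(\pa L_g)\Phi_g$, and similarly for $e_2$ and $M$. By \eqref{local}, for large $C$ the matrix $\Delta_g$ is constant on each of the two halves of the set
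\[
R=\{(n,t):|n|\ge C(1+|t|)\}.
\]
The two values differ by $\xi(\pa)=0$. Call the common value $\Delta$, and put $\nabla=\pa+\Delta$.

The derivation $\pa$ preserves every $\La_p$, so $\pa+\Delta_g=\Phi_g^{-1}\circ\pa\circ\Phi_g$ preserves every $\La(g)_p$. Therefore $\nabla$ preserves $\La(g)_p$ for $g\in R$. We claim that it does so for all $g$. This is clear at non-exceptional places, and at moving places it follows from Lemma \ref{lem:normal}(b).

At an exceptional fixed place, let $\alpha\ne\beta$. The map $\pi_\alpha\nabla\pi_\beta$ is $K((z))$-linear and sends $\La_\beta$ into $z^{\alpha(g)-\beta(g)}\La_\alpha$ for all $g\in R\cap\nu\Z^2$. Since $\alpha-\beta$ is unbounded above on this set, the map is zero. So $\nabla$ preserves each $V_\chi$. Every $g$ is congruent modulo $\nu$ to some $\tilde g\in R$, and $\theta_g\La_\chi$ is a power of $z$ times $\theta_{\tilde g}\La_\chi$. This proves the claim.

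It follows that $\Gamma_g=\Phi_g(\Delta-\Delta_g)\Phi_g^{-1}$ preserves $\La$, so it lies in the Lie algebra of $\cG$. Also
\[
\pa L_g=L_g\Gamma_g-\Gamma_{g+e_1}L_g,\qquad \pa M_g=M_g\Gamma_g-\Gamma_{g+e_2}M_g .
\]
If $L_g$ or $M_g$ equals $A/a$, these equations show that $a$ divides $A\,\pa a$. As $a$ is the monic least common denominator, $\pa a=0$. Hence $\pa\cL_B$ is tangent to the orbit of $\cL_B$, and $\pa F(\cL_B)=0$ for every invariant $F$.
\end{proof}

\begin{proof}[Proof that $\rho_n=\delta n+O(1)$]
Choose $\delta$ elements of $\cI$ with independent shifts. Of these shifts, $\delta n-O(1)$ involve only $x_0,\dots,x_{n-1}$, and their differentials are linearly independent. By Lemma \ref{lem:kernel} these differentials vanish on the kernel of $\xi$. So $\rho_n\ge\delta n-O(1)$.

For the reverse inequality let $B=[-b,n+b]\times\{0\}$, with $b$ large and fixed. By \eqref{descent}, the coefficients of the transfer matrix along $B$ generate a field of transcendence degree at most $\trdeg\cI_B+2\dim\cG$. This bounds $\rho_n$. The field $\cI_B$ lies in the field generated by $n+O(1)$ consecutive $x_j$. Among the components $x^a$ there are $r-\delta$ whose shifts are algebraically independent over $\cI$. Hence $\trdeg\cI_B\le\delta n+O(1)$.
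\end{proof}

\begin{proof}[Proof that (1) and (2) of Theorem \ref{thm:test} are equivalent]
If the pair is fake, the transfer matrix between any two sites has the form $G_{g'}CG_g^{-1}$ with $C\in\GL_N(\C(\la))$. Its coefficients generate a field of bounded transcendence degree. So $\rho_n$ is bounded and $\delta=0$.

Conversely, let $\delta=0$, so that $\cI=\C$. Then each $\cL_B$ lies in an open orbit of $Y_B$. Choose complex initial values for which all the Lax matrices are defined and invertible, and all the specialised points $\cL_B^0$ lie in these open orbits. This is possible because we only need countably many nonzero polynomials not to vanish. Let $\Phi_g^0\in\GL_N(\C(\la))$ be the specialised transfer matrices. The set
\[
Z_B=\{\gamma\in\cG(\overline K):\ \Phi_g\gamma(\Phi_g^0)^{-1}\in\cG(\overline K)\text{ for all }g\in B\}
\]
is Zariski closed. It is nonempty when $0\in B$, because $\cL_B$ and $\cL_B^0$ are gauge equivalent. As $B$ increases to $\Z^2$ the sets $Z_B$ decrease, so they stabilise and have a common point $\gamma$. The matrices $G_g=\Phi_g\gamma(\Phi_g^0)^{-1}$ lie in $\cG(\overline K)$, so they have bounded degree. They transform the pair into the specialised one.
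\end{proof}

\subsection{The test is finite}\label{sec:finite}

We return to the original gauge. For a fixed place $p$, let $D_p\ge0$ be the largest order of a pole at $p$ among the $\xi(\pa_j^a)$ with $0\le j<N^2$. For a moving place, let $c(p)\ge0$ be the sum of the orders of the poles of $L$ and $L^{-1}$ at $p$, and put
\[
D_p=\min\Big(\sum_{i\le0}c(S^ip),\ \sum_{i>0}c(S^ip)\Big).
\]
Only finitely many $D_p$ are nonzero. Define
\begin{equation}\label{n0}
n_0=N^2\Big(1+\sum_pD_p\deg p\Big).
\end{equation}

\begin{proof}[Proof that (2) and (3) of Theorem \ref{thm:test} are equivalent]
If $\rho_{n+1}=\rho_n$, then by \eqref{theta} the span is $\theta$-stable and the sequence is constant from then on. So $\delta>0$ implies $\rho_n\ge n$ for all $n$, and (3) fails.

Let $\delta=0$. The span $\mathcal U$ of all the $\xi(\pa_j^a)$, $j\in\Z$, is then finite-dimensional over $K$, and $\theta\mathcal U=\mathcal U$. Let $o(p)\ge0$ be the largest order of a pole of $\mathcal U$ at $p$. It suffices to show that $o(p)\le D_p$, since then $\dim\mathcal U\le n_0$.

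For moving $p$ we have $|o(p)-o(S^{-1}p)|\le c(p)$, and $o(S^ip)=0$ for large $|i|$. Summing gives $o(p)\le D_p$. For fixed $p$ and each $a$, the $\cO_p$-module $\mathcal M$ generated by the $\xi(\pa_j^a)$, $j\in\Z$, is free of rank at most $N^2$, and $\theta\mathcal M=\mathcal M$. The $K$-space $\mathcal M/z\mathcal M$ is spanned by one orbit of $\theta$, hence by its terms with $0\le j<N^2$. By Nakayama's lemma these terms generate $\mathcal M$, so again $o(p)\le D_p$.
\end{proof}

\section{Vanishing of the entropy}\label{sec:entropy}

The invariants need not determine the solution. They may be related to it by a Miura transformation of high order, whose inversion requires solving a nonlinear difference equation. We show that this cannot create entropy.

For an initial value $x$ and a tuple $f=(f^1,\dots,f^d)$ in $K=k(x)$, let $h_x(f)$ be the degree in $x$ of the point $(1:f^1:\dots:f^d)$. Thus $h_x(f)=\sum_v\log\|f\|_v$, where $v$ runs over the normalised places of $k(x)$ over $k$ and $\|f\|_v=\max(1,|f^1|_v,\dots,|f^d|_v)$. Define
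\[
K_0=\{f\in K:\ \deg f_g=O(\mu^{|g|})\text{ for every }\mu>1\}.
\]
For a single function, $\max_xh_x(f)\le\deg f\le\sum_xh_x(f)$. By \eqref{local} and the invariance under $S$, membership of $K_0$ can therefore be tested with $h_x(f_g)$ for $x=x_0^1,\dots,x_0^r$ in place of $\deg f_g$.

The set $K_0$ is a subfield stable under $\Z^2$, and it contains $\cI$. It is algebraically closed in $K$, because $h_x$ of a root of a monic polynomial is at most $h_x$ of its tuple of coefficients. The entropy vanishes exactly when $K_0=K$.

\subsection{A maximum principle for degrees}

The next lemma adapts the recursive inequalities of Xie \cite{Xi} to correspondences over the field $K_0$. It uses two facts about nef classes on a projective variety of dimension $d$. The first is Siu's criterion \cite[Theorem 2.2.15]{La}: $A-B$ is big if $(A^d)>d(A^{d-1}B)$. The second is the reverse Khovanskii--Teissier inequality \cite[Theorem 3.5]{JL}:
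\begin{equation}\label{rkt}
(A^d)(B_1\cdots B_jC_1\cdots C_{d-j})\le\tbinom dj\,(A^{d-j}B_1\cdots B_j)(A^jC_1\cdots C_{d-j}).
\end{equation}

\begin{lemma}\label{lem:max}
Let $U$ be one of the shifts $S^nT^t$. Let $J\supset K_0$ be a subfield of $K$ with $UJ=J$, having a transcendence basis $y=(y^1,\dots,y^d)$ over $K_0$ with $1\le d<\infty$. For all but finitely many rational $\mu>1$ there is a finite tuple $w$ in $K_0$ with the following property. For every $x$ and $g$, if $\mu^{-n}h_x(U^ny_g)$ is bounded for $n\in\Z$, then
\[
h_x(y_g)\le2\sup_{n\in\Z}\mu^{-n}h_x(U^nw_g).
\]
\end{lemma}

\begin{proof}
For a finite set of integers $n$, let $Y$ be the Zariski closure over $K_0$ of the point $(U^ny)_n$ in a product of copies of $\PP^d$. It has dimension $d$, and it is geometrically integral because $K_0$ is algebraically closed in $K$. Let $H_n$ be the pullback of the hyperplane class of the $n$th factor. It is nef and big. Ratios of intersection numbers of the $H_n$ do not change when the index set is enlarged or translated.

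Put $D_j(n)=(H_0^{d-j}H_n^j)/(H_0^d)$. Inequality \eqref{rkt} with $A=H_m$ gives $D_j(m+n)\le2^dD_j(m)D_j(n)$. So the limits
\[
\beta_j=\mu^{-j}\lim_{n\to\infty}D_j(n)^{1/n}
\]
exist, and $\beta_0=1$. For all but finitely many $\mu$, the maximum of the $\beta_j$ is attained at only one index. Fix such a $\mu$, and put $A=\mu^mH_{-m}+\mu^{-m}H_m$. Expanding the power gives
\[
(A^d)\ge\mu^{md}(H_{-m}^d)\max_j\mu^{-2mj}D_j(2m).
\]
Inequality \eqref{rkt} with $H_0$ as its first class gives
\[
(H_{-m}^{d-1-j}H_0H_m^j)\le2^dD_j(m)D_{j+1}(m)(H_{-m}^d),
\]
and hence
\[
(A^{d-1}H_0)\le4^d\mu^{md}(H_{-m}^d)\max_{j<d}\mu^{-m(2j+1)}D_j(m)D_{j+1}(m).
\]
The $m$th roots of the two maxima tend to $\max\beta_j^2$ and $\max\beta_j\beta_{j+1}$, and the first limit is strictly larger. By Siu's criterion, $A-4H_0$ is big for some $m\ge1$. We fix this $m$ and use the index set $\{-m,0,m\}$.

Choose $l\ge1$ such that $l_\pm=l\mu^{\pm m}$ are integers and $l(A-4H_0)$ has a nonzero section. In the affine coordinates this section is a nonzero element $s\in K_0(Y)\subset K$. The functions $s$ and $s(y^i)^{4l}$ are sections of $l_+H_{-m}+l_-H_m$. This line bundle is generated by the monomials in $U^{-m}y$ and $U^my$, so its section ring is integral over the ring they generate. Each of these functions is therefore a root of a polynomial $X^b+P_1X^{b-1}+\dots+P_b$, where $P_i$ is a polynomial over $K_0$ of degree at most $il_+$ in $U^{-m}y$ and at most $il_-$ in $U^my$. Let $w$ list the coefficients of all these $P_i$.

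Apply the shift $g$ to these identities. At each place $v$ of $k(x)$ the ultrametric inequality gives
\[
|s_g|_v\,\|y_g\|_v^{4l}\le\|w_g\|_v\,\|U^{-m}y_g\|_v^{l_+}\,\|U^my_g\|_v^{l_-}.
\]
Taking logarithms, summing over $v$ and using the product formula for $s_g$, we obtain
\[
h_x(y_g)\le\tfrac14\big(\mu^mh_x(U^{-m}y_g)+\mu^{-m}h_x(U^my_g)\big)+h_x(w_g)
\]
for all $x$ and $g$. So the numbers $a_i=\mu^{-im}h_x(U^{im}y_g)$ satisfy
\[
a_i\le\tfrac14(a_{i-1}+a_{i+1})+\mu^{-im}h_x(U^{im}w_g).
\]
If they are bounded, taking the supremum over $i$ proves the lemma.
\end{proof}

\subsection{Systems of full rank}

\begin{proof}[Proof of Theorem \ref{thm:growth}(2)]
If $\delta=r$, the $S$-shifts of any $f\in K$ are algebraically dependent over $\cI$. So $J=K_0(S^nf:n\in\Z)$ has finite transcendence degree $d$ over $K_0$. Suppose that $d\ge1$, and apply Lemma \ref{lem:max} with $U=S$ and $x=x_0^a$.

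By \eqref{local}, $h_x(y_{(n,t)})$ and $h_x(w_{(n,t)})$ vanish for $|n|>c|t|+c'$, where $c$ does not depend on $\mu$. In particular the boundedness hypothesis holds. Since $w$ lies in $K_0$ and $S$ preserves degrees, $h_x(w_{(n,t)})=O(\mu^{|t|})$. The lemma gives
\[
h_x(y_{(n,t)})=O(\mu^{|n|+(c+1)|t|}).
\]
As $\mu$ can be arbitrarily close to $1$, the entries of $y$ lie in $K_0$, which is a contradiction. Thus $d=0$. So $f$ is algebraic over $K_0$ and lies in it.
\end{proof}

\subsection{Quad equations}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By Theorem \ref{thm:test} and Proposition \ref{prop:quadratic}, $K_0$ contains a nonconstant function $f$. We show that this alone forces $K_0=K$. In this proof $f_{n,m}$ means $\sigma^n\tau^mf$.

Suppose that the $f_{n,0}$ were algebraically dependent, and also the $f_{0,m}$. Then all the $f_{n,m}$ would be algebraic over finitely many of them. This is impossible, because the $S$-shifts of $f$ are independent. After exchanging $n$ and $m$ if necessary, we may assume that the $f_{n,0}$ are algebraically independent.

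Let $f$ be a function of the $u_{n,m}$ with $|n|,|m|\le b$. The values of $u$ on the rectangle $[-b,l+b]\times[-b,b]$ are rational functions of the $l+4b+1$ values on its bottom and left sides. The field they generate contains the $l+1$ independent elements $f_{0,0},\dots,f_{l,0}$ of $K_0$. Since $l$ is arbitrary,
\[
J=K_0(u_{n,0}:n\in\Z)
\]
has transcendence degree $d\le4b$ over $K_0$. It suffices to show that $d=0$, for then $u_{0,0}\in K_0$ and $K_0=K$.

Let $x$ be $u_{0,0}$ or $u_{1,0}$. We need two elementary facts. First, $u_{n,m}$ involves $x$ only if $n,m\ge0$, or if $n\le1$ and $m\le0$. Second, $h_x(u_{n,m})$ grows at most polynomially in $|n|$ for each fixed $m$. To see the second fact, note that multi-affinity gives
\[
h_x(u_{n+1,m+1})\le h_x(u_{n,m+1})+h_x(u_{n+1,m})+h_x(u_{n,m}).
\]
Above the staircase the rows with $m<0$ are free of $x$, and induction on $m$ gives the polynomial bound. Below the staircase we solve for the opposite vertex and argue in the same way.

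Suppose that $d\ge1$. Apply Lemma \ref{lem:max} to $J$ with $U=\sigma$ and with $U=\sigma^{-1}$, using the same $\mu$, and let $w$ combine the two tuples. By the first fact there is $b'$ such that $y_{n,m}$ and $w_{n,m}$ are free of $x$ when $m\ge b'$ and $n\le-b'$, and also when $m\le-b'$ and $n\ge b'$.

On a row with $m\ge b'$, the sequence $\mu^{-n}h_x(y_{n,m})$ vanishes for $n\le-b'$, and by the second fact it tends to zero as $n\to+\infty$. The lemma with $U=\sigma$ gives
\[
h_x(y_{n,m})\le2\sup_{n'>-b'}\mu^{n-n'}h_x(w_{n',m})=O(\mu^{|n|+|m|}),
\]
because $h_x(w_{n',m})=O(\mu^{|n'|+|m|})$. On rows with $m\le-b'$ the same bound follows with $U=\sigma^{-1}$. On the finitely many remaining rows it follows from the second fact. Since $\mu$ can be arbitrarily close to $1$, the entries of $y$ lie in $K_0$, which is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example 1}
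This is a lattice analogue of the pairs in \cite{CN}. Let $TP-P=SF-F$ be a conservation law of any lattice system, and let $X(\la)\neq0$ be a matrix over $\C(\la)$ with $X^2=0$. Then $L=1+PX$, $M=1+FX$ is a Lax pair, and
\[
\xi(\pa_j^a)=\Big(\sum_n\pa_j^aP_n\Big)X .
\]
So $\rho_n\le1$ and the pair is fake. If the variational derivative of $P$ is nonzero, then $\xi\ne0$, and no local gauge removes the dependent variables. The gauge required by Definition \ref{def:fake} is $1+\Theta_gX$, where $\Theta$ is a potential of the conservation law. This is why the definition admits nonlocal gauges.

\subsection{Example 2}
The lattice potential KdV equation $(u_{1,0}-u_{0,1})(u_{0,0}-u_{1,1})=\alpha-\beta$, with $\alpha\ne\beta$, has the well-known Lax pair
\[
\sigma\phi=A(u,\sigma u;\alpha)\phi,\qquad\tau\phi=A(u,\tau u;\beta)\phi,\qquad
A(u,v;\alpha)=\begin{pmatrix}u&\alpha-\la-uv\\1&-v\end{pmatrix}.
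\]

\subsubsection{The pair is real}
Write $u_i=u_{i,0}$, $c_i=u_i-u_{i+2}$ and $z=\alpha-\la$. The ratio of the entries in the first column of $A(u_{n-1},u_n;\alpha)\cdots A(u_0,u_1;\alpha)$ is the continued fraction
\[
u_{n-1}+z/\big(c_{n-2}+z/(\cdots+z/c_0)\big).
\]
Expanding at $z=0$ recovers $c_{n-2},\dots,c_0$ in turn. So the transfer matrices depend on unboundedly many independent parameters, which is impossible for a fake pair. Theorem \ref{thm:quad} now gives the expected vanishing of the entropy, with no analysis of singularities.

\subsubsection{Excess freedom}
After the scalar gauge transformation $\phi=u\psi$, every nonzero coefficient of the two matrices depends on $u$. The generalised pair of \cite{BH} then admits an arbitrary scalar gauge, so its compatibility condition is underdetermined. Read literally, the excess freedom test therefore rejects this real pair. The rank does not have this defect, because it is gauge invariant.

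\subsection{Example 3}
Consider $u_{1,1}=u_{0,0}u_{1,0}u_{0,1}$. Its forward iterates are monomials whose degrees satisfy $d_{t+1}=2d_t+d_{t-1}$, so its entropy is $\log(1+\sqrt2)$. By Theorem \ref{thm:quad}, all of its rational Lax pairs are fake.

On the other hand, $w=\log u$ satisfies the linear equation $w_{1,1}=w_{0,0}+w_{1,0}+w_{0,1}$, which has the Lax pair
\[
\sigma\phi=\begin{pmatrix}\la&\sigma w-w\\0&1\end{pmatrix}\phi,\qquad
\tau\phi=\frac1{\la-1}\begin{pmatrix}\la+1&-2w\\0&\la-1\end{pmatrix}\phi .
\]
The transfer matrix along a row determines all the differences $w_{i+1,0}-w_{i,0}$, so this pair is real for the linear equation. Hence rational dependence on $u$ cannot be dropped from Theorem \ref{thm:quad}.

Finally, the uncoupled system formed by the equation for $u$ and that of Example 2 has a real Lax pair and positive entropy. So the hypothesis $\delta=r$ in Theorem \ref{thm:growth}(2) cannot be weakened to $\delta>0$.

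\section{Conclusion}\label{sec:conclusion}

For rational Lax pairs of birational lattice systems, the gauge criterion of \cite{BH}, in the form of Definition \ref{def:fake}, is equivalent to a finite rank test. For quad equations this leaves only two possibilities: either the dependent variable can be removed from the Lax pair, or the pair proves that the entropy vanishes.

Several questions remain. We obtain quadratic growth for the gauge invariants, but only subexponential growth for the dependent variables themselves. We have not shown the converse of Theorem \ref{thm:quad}, that zero entropy produces a real Lax pair. Equations with arbitrary non-autonomous coefficients, and the differential and ordinary difference cases that \cite{BH} also considers, are not covered by our proofs.

\end{document}
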